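# Spectral dimensions of quantum spheres: unavoidable oscillations and the κ-Minkowski limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral dimension of a quantum spacetime depends on a Laplacian, so one would like to know which of its features survive every choice. Eckstein and Trześniewski found log-periodic oscillations for three Laplacians on the quantum 2-sphere and none for three Laplacians on κ-Minkowski spacetime, and suggested that both findings are universal. We decide this question in every topological dimension $d\ge2$. When the return probability is the diagonal of the heat kernel, no invariant Laplacian on the quantum $d$-sphere has a spectral dimension with a finite UV limit. We find the least possible amplitude of oscillation as $q\to1$, including its constant, and show that Casimir operators attain it. For the ordinary operator trace we prove a bound that is sharp for every $q$ and covers all exponentially growing spectra. On κ-Minkowski spacetime oscillations are absent for all polynomial Laplacians, but not for all Laplacians. Finally, the κ-Minkowski return probability is the flat limit of the spherical one, uniformly in the UV.

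## I. Introduction

Many models of quantum gravity predict that the dimension of spacetime varies with scale. This is usually quantified by the spectral dimension, which is read off from the return probability of an auxiliary diffusion [1]. Noncommutative geometry supplies a finer invariant, the dimension spectrum [2], whose non-real points signal log-periodic oscillations. Both require a Laplacian, and a quantum spacetime usually has many.

Benedetti [3] computed the spectral dimensions of the quantum sphere and of κ-Minkowski spacetime [4,5]. Arzano and Trześniewski [6] showed how strongly the latter depends on the Laplacian. Building on [7], Eckstein and Trześniewski [8] analysed three Laplacians on the Podleś sphere and three on κ-Minkowski spacetime with $d=2,3,4$. On the sphere they found a dimension drop to zero, third order poles and oscillations. On κ-Minkowski spacetime they found no oscillations, and logarithmic terms only for $d=3$. They suggested that the poles and the presence or absence of oscillations belong to the geometries rather than the Laplacians. They also raised the possibility that the oscillations are caused by compactness.

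A separate line of work twists the operator trace by the modular operator. Neshveyev and Tuset [9] noted that for the Casimir operator on the Podleś sphere the rescaled twisted heat trace is bounded but has no limit. Matassa [10] showed that the twist puts the first singularity of the zeta function at the classical dimension on all irreducible quantum flag manifolds; see also [11]. Buffenoir and Roche [12] obtained the Haar measure of ${\rm AN}(2)$, the κ-Minkowski momentum space for $d=3$, as a limit of quantum traces. The asymptotic results in these works concern particular operators.

Our aim is to treat all invariant Laplacians at once, in all dimensions. In Section II we show that the diagonal of the heat kernel is the twisted trace, and we state an inequality for sums of exponentials. In Section III we apply it to quantum spheres. The main result is Eq. (13), which gives the least amplitude of oscillation that any Laplacian can have. In Section IV we compute the dimension spectra of κ-Minkowski spacetime and derive its return probability from that of the sphere. Section V compares the outcome with the suggestions of [8]. The inequality is proved in the Appendix.

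## II. Two traces and an inequality

Throughout, $n=d-1\ge1$, $q=e^{-h}$ with $h>0$, and $\mathbb N=\{0,1,\dots\}$. We write $t=-\log\sigma$ for diffusion time $\sigma$, so the UV limit is $t\to\infty$.

### A. Return probability from the heat kernel

The quantum Euclidean sphere $S_q^d$ is a $*$-algebra with a coaction of ${\rm SO}_q(d+1)$ and a faithful invariant state $\varphi$. It decomposes as $\bigoplus_{l\in\mathbb N}V_l$, where $V_l$ is irreducible with highest weight $(l,0,\dots,0)$ [13–15]. By the Weyl formulae, the dimension and quantum dimension of $V_l$ are

$$\mu_l=\frac{(2l+n)(l+n-1)!}{l!\,n!},\qquad w_l=\frac{W(r_l)}{W(r_0)},\tag{1}$$

where

$$r_l=h\left(l+\tfrac n2\right),\qquad W(r)=\sinh r\prod_{j=1}^{n-1}\sinh\!\left(r+h\left(\tfrac n2-j\right)\right).\tag{2}$$

For $d=2$ the same data describe the Podleś sphere with parameter $q^{1/2}$.

An *invariant Laplacian* is any non-negative operator $\Delta$ commuting with the coaction. It acts on $V_l$ as a number $\lambda_l\ge0$. We do not assume that this sequence is monotone or regular, only that the heat trace under consideration converges for all $\sigma>0$.

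Let $Y_{li}$ be a basis of $V_l$, orthonormal for $\varphi(x^*y)$. The heat kernel is $K_\sigma=\sum_{l,i}e^{-\sigma\lambda_l}\,Y_{li}\otimes Y_{li}^*$, in the sense that $e^{-\sigma\Delta}f=({\rm id}\otimes\varphi)(K_\sigma(1\otimes f))$. Its diagonal is obtained by multiplying the two factors, and is determined by

$$\sum_iY_{li}Y_{li}^*=w_l\cdot1.\tag{3}$$

This follows from the theory of ergodic coactions [16], and we recall the argument, dropping the index $l$. The coaction is $Y_i\mapsto\sum_jY_j\otimes u_{ji}$ with $u$ unitary. Hence the sum in (3) is invariant and equals $c\cdot1$, where $c={\rm Tr}B$ and $B_{ij}=\varphi(Y_iY_j^*)$. Invariance of $\varphi$ and Schur orthogonality give $B=(c/w)\mathsf Q^T$, where the Woronowicz matrix satisfies ${\rm Tr}\,\mathsf Q^{\pm1}=w$. Thus ${\rm Tr}B^{-1}=w^2/c$. Since $V_l^*=V_l$, we also have $Y_i^*=\sum_kJ_{ki}Y_k$ with $J\bar J=1$. Then $B=J^\dagger J$ and ${\rm Tr}B^{-1}={\rm Tr}B=c$. Therefore $c=w$.

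The diagonal of the heat kernel and the operator trace are consequently two different functions:

$$\mathcal P(\sigma)=\sum_lw_le^{-\sigma\lambda_l},\qquad\Theta(\sigma)={\rm Tr}\,e^{-\sigma\Delta}=\sum_l\mu_le^{-\sigma\lambda_l}.\tag{4}$$

They agree at $q=1$. Reference [8] uses the diagonal for κ-Minkowski spacetime and the operator trace for the sphere. We study both, with spectral dimensions

$$d_S=-2\sigma\,\mathcal P'/\mathcal P,\qquad d_\Theta=-2\sigma\,\Theta'/\Theta.\tag{5}$$

### B. Dimension spectrum and least oscillation

Suppose a heat trace has an asymptotic expansion in terms $\sigma^{-z}\log^p\sigma$, with the real parts of the exponents discrete and bounded above. As in [8], the *dimension spectrum* ${\rm Sd}$ is the set of $z$ that occur. Its *order* is one plus the largest $p$.

For $\beta,\delta>0$ let $k_\beta(t)=\exp(-\beta t-e^{-t})/\Gamma(\beta)$. This probability density has Fourier transform $\Gamma(\beta+i\xi)/\Gamma(\beta)$. Poisson summation gives

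$$\Pi_{\beta,\delta}(t):=\delta\sum_{j\in\mathbb Z}k_\beta(t-j\delta)=\sum_{k\in\mathbb Z}\frac{\Gamma(\beta+2\pi ik/\delta)}{\Gamma(\beta)}\,e^{2\pi ikt/\delta}.\tag{6}$$

This function is positive and periodic. It is not constant, because $\Gamma$ has no zeros. Its maximum $\Pi^+_{\beta,\delta}$ and minimum $\Pi^-_{\beta,\delta}$ are continuous in $\delta$, and Stirling's formula gives

$$\Pi^\pm_{\beta,\delta}-1\sim\pm2\,\frac{|\Gamma(\beta+2\pi i/\delta)|}{\Gamma(\beta)}\qquad(\delta\to0).\tag{7}$$

Now let $H(\sigma)=\sum_ip_ie^{-\sigma x_i}$, with $p_i>0$ and $x_i\ge0$, converge for all $\sigma>0$. Let $\nu(X)$ be the number of distinct exponents $x_i\le X$, and assume

$$\limsup_{X\to\infty}\frac{\nu(X)}{\log X}\le\frac1\delta.\tag{8}$$

**Oscillation inequality.** *For all $\beta,\theta>0$ there are $\epsilon_0,C>0$, depending only on $\beta$ and $\theta$, with the following property. Suppose that $g>0$ is a $C^1$ function and that, for all large $t$,*

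$$|g'(t)|\le\epsilon g(t),\qquad0<M_-\le\frac{e^{-\beta t}H(e^{-t})}{g(t)}\le M_+,\tag{9}$$

*where $0<\epsilon\le\epsilon_0$. Then*

$$M_+\left(\Pi^-_{\beta,\delta}+\eta\right)\ge M_-\left(\Pi^+_{\beta,\delta}-\eta\right),\qquad\eta=\epsilon(\theta+C\delta).\tag{10}$$

If $g'/g\to0$, we can let $\epsilon\to0$ and obtain

$$M_+/M_-\ge\Pi^+_{\beta,\delta}/\Pi^-_{\beta,\delta}>1.\tag{11}$$

The proof counts sign changes, as in the de la Vallée Poussin argument for exponential sums [17]. Geometric exponents are known to approximate a fixed power law efficiently [18], and a sharp rate for such approximation was recently obtained in [19]. Here the target may drift through the unknown factor $g$. This is what allows us to control a logarithmic derivative such as $d_S$.

## III. Quantum spheres

We shall establish four statements. The Casimir Laplacians in them are defined in Subsection A.

- **(S1)** For a Casimir Laplacian of degree $b$, the dimension spectrum of $\mathcal P$ lies in the set of points
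$$s_{mk}=\frac1b\left(n-m+\frac{2\pi ik}h\right),\qquad m\in\mathbb N,\ k\in\mathbb Z,\tag{12}$$
and contains every $s_{0k}$. Its order is 1 for even $d$ and 2 for odd $d$. The function $d_S$ oscillates about $2n/b$ without damping.

- **(S2)** For $D\ge0$ let $A(D,q)=\inf_\Delta\limsup_{\sigma\to0}|d_S(\sigma)-D|$, with the infimum over all invariant Laplacians. Then $A(D,q)>0$. For fixed $D>0$ and $q\to1$,
$$A(D,q)\sim\frac{4\sqrt{2\pi}}{\Gamma(D/2)}\,\omega^{(D+1)/2}e^{-\pi\omega/2},\qquad\omega=\frac{\pi D}{n|\log q|}.\tag{13}$$
For $D=2n/b$, the Casimir Laplacians of degree $b$ attain this asymptotic value.

- **(S3)** No invariant Laplacian gives $\mathcal P$ a purely real dimension spectrum.

- **(S4)** Suppose $\lambda_l^{1/l}\to e^\delta$ with $0<\delta<\infty$. Then $\Theta\sim\frac2{d!}(t/\delta)^d$, and $t\,d_\Theta$ has no limit. If $0<M_-\le t\,d_\Theta\le M_+$ for large $t$, then $M_+/M_-\ge\Pi^+_{1,\delta}/\Pi^-_{1,\delta}$. Casimir Laplacians saturate this bound for every $q$.

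### A. Casimir Laplacians

The quantum Casimir element attached to a representation acts on the module of highest weight $\Lambda$ as $\sum_\gamma q^{2(\Lambda+\rho,\gamma)}$. Here $\gamma$ runs over the weights of that representation and $\rho$ is the Weyl vector; see [20] for the associated Laplacians. On $V_l$ the spinor representation gives a multiple of $\cosh r_l$, and the vector representation gives $2\cosh2r_l+{\rm const}$.

We therefore define a *Casimir Laplacian of degree $b\ge1$* by

$$\lambda_l=\mathcal L(r_l)-\mathcal L(r_0),\qquad\mathcal L(r)=F(\cosh r),\tag{14}$$

where $F$ is a polynomial of degree $b$, increasing on $[1,\infty)$, with $F(1)=0$. The spinor and vector Casimirs correspond to

$$\mathcal L_{\rm cp}=2\kappa^2(\cosh r-1),\qquad\mathcal L_{\rm cv}=\kappa^2\sinh^2r,\tag{15}$$

where $\kappa$ is for now a normalisation. For $d=2$ the first is the scalar Laplacian of [3,8].

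Write $\lambda(r)=\mathcal L(r)-\mathcal L(r_0)=ae^{br}(1+O(e^{-r}))$. Taylor expansion in $e^{-r}$ gives

$$W(r)\lambda(r)^{-s}\sim a^{-s}\sum_{m\ge0}c_m(s)\,e^{-(bs-n+m)r},\tag{16}$$

where $c_0=2^{-n}$ and $c_m$ is a polynomial of degree at most $m$. The remainder after $M$ terms is $O\big((1+|s|)^Me^{-(b\,{\rm Re}\,s-n+M)r}\big)$, uniformly for $r\ge r_1$ and bounded ${\rm Re}\,s$.

Insert this into $\zeta(s)=\sum_{l\ge1}w_l\lambda_l^{-s}$ and use $\sum_{l\ge1}e^{-\tau r_l}=e^{-\tau r_1}/(1-e^{-\tau h})$. It follows that $\zeta$ is meromorphic on $\mathbb C$, with at most simple poles at the points (12), and

$$\operatorname*{Res}_{s=s_{mk}}\zeta(s)=\frac{(-1)^{kn}\,a^{-s_{mk}}\,c_m(s_{mk})}{bh\,W(r_0)}.\tag{17}$$

Away from its poles, $\zeta$ grows polynomially in vertical strips, while $\Gamma$ decays exponentially. Mellin inversion [21] therefore expands $\mathcal P-1$ as the sum of the residues of $\Gamma(s)\zeta(s)\sigma^{-s}$. The same argument for $s\Gamma(s)\zeta(s)$ shows that the expansion can be differentiated.

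A non-real point $s_{mk}$ thus belongs to ${\rm Sd}$ exactly when $c_m(s_{mk})\ne0$. All points $s_{0k}$ occur. On any other line with $c_m\not\equiv0$, at most $m$ non-real points are missing.

For the operators (15) one can say more. For $\mathcal L_{\rm cp}$ the polynomial $c_m$ has degree exactly $m$. For $\mathcal L_{\rm cv}$ the odd $c_m$ vanish and $c_{2j}$ has degree $j$. If $q$ is algebraic, these polynomials have algebraic coefficients, while $2\pi i/h$ is transcendental by the Gelfond–Schneider theorem. In that case no non-real point on these lines is missing.

Logarithms arise when $\zeta$ has a pole at $s=-j$, $j\in\mathbb N$. By (16), its residue is proportional to the constant term of $W\lambda^j$, viewed as a Laurent polynomial in $e^r$. For odd $n$ the function $W\lambda^j$ is odd in $r$, so this term vanishes. For even $n$ and $j=0$, every contribution to it has the sign $(-1)^{n/2}$, so it does not vanish. This determines the order.

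Finally, put $\alpha=n/b$, $\delta=bh$ and $t_*=\log a+n\delta/2$. Summing the residues with $m=0$ by means of (6) gives

$$\sigma^\alpha\mathcal P={\rm const}\cdot\Pi_{\alpha,\delta}(t-t_*)+o(1),\qquad d_S=2\alpha+2\,\frac{\Pi_{\alpha,\delta}'(t-t_*)}{\Pi_{\alpha,\delta}(t-t_*)}+o(1).\tag{18}$$

This proves (S1).

Formulae (18) also hold for any $\delta>0$, with $\alpha=nh/\delta$ and a suitable $t_*$, whenever $\lambda_le^{-l\delta}$ has a finite positive limit. Indeed, $w_le^{-nhl}$ converges, so dominated convergence applies to the sums for $\mathcal P$ and $\mathcal P'$.

### B. Arbitrary Laplacians

Each of the $n$ factors of $w_l$ has the form $\sinh(x+hl)/\sinh x\ge e^{hl}$ with $x>0$. Hence $w_l\ge Q^l$, where $Q=e^{nh}$.

Let $\nu(X)$ count the distinct eigenvalues up to $X$, and let $N(X)=\sum_{\lambda_l\le X}w_l$. If $\nu(X)\ge1$, this sum contains an index $l\ge\nu(X)-1$. Thus, however the eigenvalues are ordered,

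$$Q^{\nu(X)-1}\le N(X)\le e\,\mathcal P(1/X).\tag{19}$$

So a finite dimension forces a sparse spectrum. Together with Karamata's Tauberian theorem this would already exclude a limit of $d_S$. The size of the oscillations requires (10).

*The case $D=0$.* Let $x_1<x_2<\cdots$ be the distinct eigenvalues and $N_k=N(x_k)$. By (19), $\limsup N_k/N_{k-1}\ge Q$. The quantity $d_S/2$ is the mean of $\sigma\lambda_l$ with weights $w_le^{-\sigma\lambda_l}$. At $\sigma=1/x_k$, the levels with $\sigma\lambda_l<1$ weigh at most $N_{k-1}$, and the others weigh at least $(N_k-N_{k-1})/e$. Therefore

$$\limsup_{\sigma\to0}d_S\ge\frac{2(Q-1)}{Q-1+e}>0.\tag{20}$$

*The case $D=2\alpha>0$.* Fix $\theta>0$ and take $\epsilon_0,C$ for $\beta=\alpha+1$. Suppose that $|d_S-D|\le2\epsilon$ for all small $\sigma$, where $0<\epsilon<\min(\alpha,\epsilon_0)$. Set

$$g(t)=e^{-\alpha t}\mathcal P(e^{-t}),\qquad H=-\mathcal P'.$$

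Then $g'/g=d_S/2-\alpha$ and $e^{-\beta t}H/g=d_S/2$. So (9) holds with $M_\pm=\alpha\pm\epsilon$. Moreover $\log\mathcal P(1/X)\le(\alpha+\epsilon)\log X+O(1)$, so (19) gives (8) with $\delta_\epsilon=nh/(\alpha+\epsilon)$. Writing $\Pi^\pm=\Pi^\pm_{\alpha+1,\delta_\epsilon}$, inequality (10) becomes

$$\epsilon\left[\Pi^++\Pi^-+2\alpha(\theta+C\delta_\epsilon)\right]\ge\alpha\left(\Pi^+-\Pi^-\right).\tag{21}$$

The Laplacian no longer appears. At fixed $q$ and $\epsilon\to0$, the left side tends to zero and the right side to a positive number. Hence $A(D,q)>0$.

Now let $h\to0$. We may assume $\epsilon\le h^2$, since the right side of (13) is exponentially small. Then $2\pi/\delta_\epsilon=\omega+O(h)$. Inserting (7) into (21) gives

$$2\epsilon\,(1+\alpha\theta)\ge(1-o(1))\,\frac{4\omega\,|\Gamma(\alpha+i\omega)|}{\Gamma(\alpha)},\tag{22}$$

with $o(1)$ independent of $\Delta$. Here $\theta$ is arbitrarily small.

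Conversely, take $\lambda_l=e^{l\delta}-1$ with $\delta=nh/\alpha$, or a Casimir Laplacian when $b=n/\alpha$ is an integer. By (18) and (6),

$$\limsup_{\sigma\to0}|d_S-D|=2\max\left|\frac{\Pi'_{\alpha,\delta}}{\Pi_{\alpha,\delta}}\right|\sim\frac{4\omega\,|\Gamma(\alpha+i\omega)|}{\Gamma(\alpha)}.$$

The two bounds match. Stirling's formula now gives (13), which proves (S2).

For the return probability itself there is a bound that is sharp at every $q$. Suppose that $0<M_-\le\sigma^\alpha t^{-p}\mathcal P\le M_+$ for large $t$, with $\alpha>0$ and $p\in\mathbb R$. Apply (11) with $H=\mathcal P$ and $g=t^p$, using (19) to verify (8). This gives

$$M_+/M_-\ge\Pi^+_{\alpha,nh/\alpha}\big/\Pi^-_{\alpha,nh/\alpha}>1,\tag{23}$$

and (18) shows that the constant is optimal.

If ${\rm Sd}$ were real, then $\mathcal P\sim{\rm const}\cdot\sigma^{-\alpha}t^p$ for some $\alpha\ge0$. For $\alpha>0$ this contradicts (23). For $\alpha=0$, convexity gives $d_S\le4[\mathcal P(\sigma/2)/\mathcal P(\sigma)-1]\to0$, which contradicts (20). This proves (S3).

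### C. Comparison with the operator trace

For a Casimir Laplacian, we repeat Subsection A with $W$ replaced by 1 in (16) and use

$$\sum_l\mu_lx^l=\frac{1+x}{(1-x)^d}.$$

The zeta function now has poles of order at most $d$ at $(-m+2\pi ik/h)/b$, and of order exactly $d$ when $m=0$. The pole of $\Gamma$ at zero makes the dimension spectrum of order $d+1$. The residues on the imaginary axis give, with $\delta=bh$,

$$\Theta\sim\frac2{d!}\left(\frac t\delta\right)^d,\qquad t\,d_\Theta=2d\;\Pi_{1,\delta}(t-t_*)+o(1).\tag{24}$$

For $d=2$ this recovers the decay $4/|\log\sigma|$ and the oscillations found in [8]. One detail differs: for the scalar Laplacian the vertical spacing of poles is $2\pi/|\log q|$, twice the value stated there. This agrees with the denominators in the Appendix of [8].

Now let $\Delta$ be any invariant Laplacian with $\lambda_l^{1/l}\to e^\delta$. The condition $\lambda_l\le X$ holds for $l\le(1-o(1))\log X/\delta$ and fails for $l\ge(1+o(1))\log X/\delta$. This gives (8). Since $\mu_l\sim2l^n/n!$, the counting function is asymptotic to $\frac2{d!}(\log X/\delta)^d$. Its Laplace–Stieltjes transform $\Theta$ then obeys the first formula in (24).

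Take $H=-\Theta'$, $\beta=1$ and $g=t^n$. Then

$$\frac{e^{-t}H}{g}=\frac{\Theta\,d_\Theta}{2t^n}=\frac{1+o(1)}{d!\,\delta^d}\;t\,d_\Theta.$$

Inequality (11) yields the bound in (S4), and (24) saturates it. Finally, $\int^td_\Theta\,dt=2\log\Theta+{\rm const}\sim2d\log t$. Any limit of $t\,d_\Theta$ would therefore equal $2d$, which the bound excludes. This proves (S4).

The proof of the bound uses only $\mu_l\sim{\rm const}\cdot l^n$, so it also covers the spinor and simplified Laplacians of [8]. A growth hypothesis is necessary: for $\lambda_l=l(l+n)$, the function $\Theta$ is the heat trace of the round sphere.

## IV. κ-Minkowski spacetime

The Euclidean momentum space of $d$-dimensional κ-Minkowski spacetime is hyperbolic. In classical coordinates its measure is $\kappa\,d^dp/\sqrt{p^2+\kappa^2}$ [6,8]. With $|p|=\kappa\sinh r$, a rotation-invariant Laplacian $\mathcal L(r)$ has return probability

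$$\mathcal P_\kappa(\sigma)=\frac{\Omega_n\kappa^d}{(2\pi)^d}\,I(\sigma),\qquad I(\sigma)=\int_0^\infty\sinh^nr\;e^{-\sigma\mathcal L(r)}\,dr,\tag{25}$$

where $\Omega_n$ is the volume of the unit $n$-sphere. Denote its spectral dimension by $d_S^\kappa$. The bicrossproduct and bicovariant Laplacians of [6,8] are exactly the functions (15). The relative-locality Laplacian is $\mathcal L_{\rm rl}=\kappa^2r^2$.

### A. Polynomial Laplacians

Let $\mathcal L=F(\cosh r)$ as in (14). The range $r\le1$ contributes an entire function of $\sigma$. For $r\ge1$ we use (16) at $h=0$, where $W=\sinh^nr$ and $r_0=0$. The geometric series is replaced by $\int_1^\infty e^{-\tau r}dr=e^{-\tau}/\tau$, so only the poles with $k=0$ remain. The argument about constant terms is unchanged. Hence, for every $d$ and every $F$,

$${\rm Sd}\subset\frac{n-\mathbb N}b,\qquad\lim_{\sigma\to0}d_S^\kappa=\frac{2n}b,\qquad{\rm ord}\,{\rm Sd}=\begin{cases}1,&d\text{ even},\\2,&d\text{ odd}.\end{cases}\tag{26}$$

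For the operators (15), the substitutions $u=\cosh r-1$ and $u=\sinh^2r$ give

$$I_{\rm cp}=\int_0^\infty[u(u+2)]^{\frac{n-1}2}e^{-2\kappa^2\sigma u}\,du,\qquad I_{\rm cv}=\frac12\int_0^\infty\frac{u^{\frac{n-1}2}}{\sqrt{1+u}}\,e^{-\kappa^2\sigma u}\,du.$$

Expand the densities at large $u$ by the binomial series. Each term $u^{z-1}$ produces a pole at $z$. All binomial coefficients are nonzero, except that the series for $I_{\rm cp}$ terminates when $d$ is even, in which case the integral is elementary.

It remains to decide which points of $-\mathbb N$ occur for $I_{\rm cv}$ with $d$ even. Here $I_{\rm cv}=\frac12\Gamma(\frac d2)\,U(\frac d2,\frac{d+1}2,\kappa^2\sigma)$, with $U$ the Tricomi function. Kummer's connection formula [22] shows that its regular part is a nonzero multiple of ${}_1F_1(\frac d2;\frac{d+1}2;\kappa^2\sigma)$, so all of them occur. The dimension spectra are therefore:

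| | $d$ even | $d$ odd |
|---|---|---|
| $\mathcal L_{\rm cp}$ | $\{\frac d2,\frac d2+1,\dots,d-1\}$ | $d-1-\mathbb N$ |
| $\mathcal L_{\rm cv}$ | $(\frac{d-1}2-\mathbb N)\cup(-\mathbb N)$ | $\frac{d-1}2-\mathbb N$ |

For $d=2,3,4$ these are the sets found in [8].

Outside the polynomial class, oscillations can occur. Consider $\mathcal L=\mathcal L_{\rm cp}\exp(\frac12\sin^2r)$, which is analytic, increasing, and tends to $p^2$ as $\kappa\to\infty$. With $u=r+\frac12\sin^2r$ we have $\mathcal L\sim\kappa^2e^u$ and $e^{nr}dr=e^{nu}f(u)\,du$, where $f$ is $\pi$-periodic. It is not constant, since $e^{nr}$ is not a multiple of $e^{nu}$. By dominated convergence, $\sigma^nI$ approaches a multiple of a translate of $k_n*f$, and likewise for the $t$-derivative. The Fourier transform of $k_n$ has no zeros, so $k_n*f$ is not constant and $d_S^\kappa$ oscillates.

### B. Flat limit of the quantum sphere

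Let $\mathcal L$ now be any continuous, strictly increasing function with $\mathcal L(r)=O(r^2)$ at zero and $I(\sigma)<\infty$ for all $\sigma>0$. Equip $S_q^d$ with the eigenvalues $\lambda_l=\mathcal L(r_l)-\mathcal L(r_0)$. Introduce a radius $R$ through $h=1/(\kappa R)$, as in the contraction of [4].

We claim that for fixed $\kappa$, $\mathcal L$ and $\sigma_0$ there is a constant $C$ such that, for large $R$ and all $0<\sigma\le\sigma_0$,

$$\left|\frac{\mathcal P(\sigma)}{\Omega_dR^d\,\mathcal P_\kappa(\sigma)}-1\right|\le\frac C{\kappa R},\qquad|d_S-d_S^\kappa|\le\frac{C\,(1+d_S^\kappa)}{\kappa R}.\tag{27}$$

To prove this, define

$$v(r)=\int_0^r\sinh^nx\,dx,\qquad v_h(r)=h\sum_{r_l\le r}W(r_l),$$

with $v=0$ for $r<0$. For $r\ge r_0$ we have $\sinh^n(r-r_0)\le W(r)\le\sinh^nr$. The upper bound comes from pairing factors, since $\sinh(r+x)\sinh(r-x)=\sinh^2r-\sinh^2x$. Comparing sums with integrals gives

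$$v(r-r_0-h)\le v_h(r)\le v(r+h).$$

Since $v'\le C(1+v)$, it follows that $|v_h-v|\le Ch(1+v)$ for $h\le1$. By Fubini's theorem,

$$I=\int v\,\sigma e^{-\sigma\mathcal L}\,d\mathcal L,\qquad I_h:=\int v_h\,\sigma e^{-\sigma\mathcal L}\,d\mathcal L=hW(r_0)\,e^{-\sigma\mathcal L(r_0)}\,\mathcal P.$$

Applying $\sigma\partial_\sigma$ inserts a factor $1-\sigma\mathcal L$, whose modulus is at most $1+\sigma\mathcal L$. Hence

$$|I_h-I|\le Ch(1+I),\qquad\sigma|I_h'-I'|\le Ch\,(2+2I-\sigma I').$$

These are relative error bounds, because $I(\sigma)\ge I(\sigma_0)>0$. The claim (27) now follows from

$$hW(r_0)=\tfrac12n!\,h^d\,(1+O(h^2)),\qquad\mathcal L(r_0)=O(h^2),\qquad\Omega_d\Omega_n=2(2\pi)^d/n!.$$

### C. Comparison

By (27), each of the three κ-Minkowski Laplacians of [8] has a counterpart on the sphere. The bicrossproduct Laplacian comes from the spinor Casimir and the bicovariant one from the vector Casimir. The relative-locality Laplacian comes from the undeformed eigenvalues $l(l+n)/R^2$.

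In this limit the non-real points (12) recede to infinity, since their imaginary parts are $2\pi k\kappa R/b$. For $d=3$ and polynomial $F$ their origin is explicit. Then $W=\sinh^2r$ and $r_l=h(l+1)$, so Poisson summation gives

$$I_h(\sigma)=\sum_{k\in\mathbb Z}\int_0^\infty\sinh^2r\;e^{-\sigma\mathcal L(r)}\cos(2\pi kR\,\kappa r)\,dr.$$

The term $k=0$ is exactly the κ-Minkowski integral (25). The other terms carry the phase acquired by a momentum $\kappa r$ in winding $k$ times around a great circle.

In any dimension, (13) says that the least amplitude of oscillation about $D$ is asymptotic to a constant times

$$(\kappa R)^{(D+1)/2}\exp\left(-\frac{\pi^2D\,\kappa R}{2(d-1)}\right).$$

It is exponentially small in the ratio of the IR and UV length scales, but positive for every finite $R$.

## V. Summary

The suggestions of [8] can now be assessed in every dimension.

- **Oscillations on the quantum sphere are universal.** For every invariant Laplacian, $d_S$ either oscillates or is unbounded in the UV, and (13) gives the least amplitude. For the operator trace, every spectrum with $\lambda_l^{1/l}\to e^\delta$ oscillates at least as much as the geometric one.

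- **The dimension drop and the higher poles depend on the trace.** For those spectra $\Theta$ grows like $|\log\sigma|^d$, so its dimension spectrum, if it exists, has order at least $d+1$. For the diagonal of the heat kernel, $d_S$ never tends to zero, and Casimir Laplacians give order at most 2.

- **The absence of oscillations on κ-Minkowski spacetime is not universal.** It holds for every polynomial Laplacian, but fails for some analytic ones.

- **The logarithms in $2+1$ dimensions are a parity effect.** For polynomial Laplacians they occur exactly when $d$ is odd, on both spaces.

- **For Casimir Laplacians the oscillations are a finite-size effect.** They vanish in the flat limit, which is the κ-Minkowski return probability.

The constant for $d_S$ is shown to be sharp only as $q\to1$, whereas (23) and (S4) are sharp at every $q$. The lower bounds rely on a single label $l$. For homogeneous spaces of higher rank the estimate (19) is not available, and we leave that case open.

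## Appendix: Proof of the oscillation inequality

Replace $g$ by a constant to the left of a large $t_0$. It is then locally Lipschitz, with $|g'|\le\epsilon g$ almost everywhere on $\mathbb R$. Thus

$$g(u)\le e^{\epsilon|u-t|}g(t),\qquad|g(u)-g(t)|\le\epsilon|u-t|\,e^{\epsilon|u-t|}g(t).\tag{A1}$$

We take $\epsilon_0\le\beta/2$. Constants $C$ below depend only on $\beta$ and $\theta$.

*Step 1: a comparison sum.* Choose a centred Gaussian density $\phi$ with $\int\phi(u)|u|e^{\beta|u|/2}du\le\theta$. Define $\psi$ by

$$\hat\psi(\xi)=\hat\phi(\xi)\,\frac{\Gamma(\beta)}{\Gamma(\beta+i\xi)}.$$

This function is entire and has Gaussian decay in horizontal strips. Hence $\psi$ decays faster than any exponential. It is real, with $\int\psi=1$ and $k_\beta*\psi=\phi$.

Put $E=\psi*g$. By (A1),

$$|E-g|\le C\epsilon g,\qquad|E'|\le C\epsilon g,\qquad|k_\beta*E-g|=|\phi*g-g|\le\theta\epsilon g.\tag{A2}$$

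In particular $E>0$ if $\epsilon_0$ is small enough.

Fix $t$ and let $f(u)=(E(u)-g(t))\,k_\beta(t-u)$. By (A2), $|\int f|\le\theta\epsilon g(t)$. Both $k_\beta(u)$ and $k_\beta'(u)$ are $O(e^{-\beta|u|})$, so (A1) and (A2) also give $\int|f'|\le C\epsilon g(t)$. For any $\delta'>0$ we have $|\delta'\sum_jf(j\delta')-\int f|\le\delta'\int|f'|$. Therefore

$$\Big|\delta'\sum_jE(j\delta')\,k_\beta(t-j\delta')-g(t)\,\Pi_{\beta,\delta'}(t)\Big|\le\eta'g(t),\qquad\eta'=\epsilon(\theta+C\delta').\tag{A3}$$

Multiplied by $e^{\beta t}$, the sum in (A3) becomes a convergent exponential sum with positive coefficients:

$$S(\sigma)=\frac{\delta'}{\Gamma(\beta)}\sum_{j\in\mathbb Z}E(j\delta')\,e^{\beta j\delta'}\exp(-\sigma e^{j\delta'}).$$

*Step 2: counting zeros.* Suppose that (10) fails. By continuity it also fails with some $\delta'<\delta$ in place of $\delta$. We can then choose $c>0$ and $0<\gamma<1$ with

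$$M_+<c\left(\Pi^+_{\beta,\delta'}-\eta'\right),\qquad c\left(\Pi^-_{\beta,\delta'}+\eta'\right)\le(1-\gamma)M_-.$$

By (9) and (A3), for $t\ge t_0$ we have $H<cS$ at the maxima of $\Pi_{\beta,\delta'}$ and $cS\le(1-\gamma)H$ at its minima. Choose one maximum and one minimum in each period. In $[t_0,T]$ these form $2T/\delta'-O(1)$ interlacing points.

Remove from $H$ all terms with $x_i>Te^T$. For $t_0\le t\le T$ the removed part is at most $e^{-T/2}H(\sigma/2)$. By (9), this is $O(e^{-T/2})H(\sigma)$. For large $T$, the difference between the truncated $H$ and $cS$ therefore still alternates in sign at the chosen points. Since these points are finite in number, we can also truncate $S$ to finitely many terms without changing the signs.

We obtain a finite real exponential sum in $\sigma$ with at least $2T/\delta'-O(1)$ zeros. It has at most $\nu(Te^T)$ positive coefficients. Its coefficients, ordered by exponent, thus change sign at most $2\nu(Te^T)$ times. By Descartes' rule for exponential sums [23], the number of real zeros is at most the number of these sign changes. With (8) this gives

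$$\frac{2T}{\delta'}-O(1)\le2\nu(Te^T)\le(1+o(1))\,\frac{2T}\delta.$$

For large $T$ this contradicts $\delta'<\delta$, which proves (10).
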